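\documentclass[11pt, a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Short Proof for $O(1/\eps^2)$-Pass Semi-Streaming Matching \\ in General Graphs via Decaying Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Terao~['26] and Chen~['26] recently proved that a $(1-\eps)$-approximate maximum matching in a general graph can be found deterministically in $O(1/\eps^2)$ semi-streaming passes.
Both proofs rest on regularized convex optimization.
We give a new algorithm whose analysis consists of two short counting arguments.
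It keeps one integer price per vertex, raises prices by one when it stores an edge, and lowers them by one between passes.
It makes $\lceil 3/\eps \rceil^2$ passes and uses $O(n/\eps^2)$ words.

The same argument gives $O(1/\eps^2)$ passes for maximum weight matching, which removes a $\log(1/\eps)$ factor from the previous bound.
\end{abstract}

\section{Introduction} \label{sec:introduction}

A semi-streaming algorithm~\cite{FKMSZ05} reads the edges of an $n$-vertex graph $G=(V,E)$ in adversarial order, possibly several times, with memory nearly linear in $n$.
This paper is about the number of passes needed to find a $(1-\eps)$-approximate maximum matching when the memory is $n \cdot \mathrm{poly}(\log n, 1/\eps)$.

McGregor~\cite{McG05} showed that a randomized algorithm can make this number depend on $\eps$ alone, and Tirodkar~\cite{Tir18} removed the randomness.
Their bounds are exponential in $1/\eps$.
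On bipartite graphs, polynomial bounds go back to Eggert, Kliemann, and Srivastav~\cite{EKS09}, and Assadi, Liu, and Tarjan~\cite{ALT21} reached $O(1/\eps^2)$ with an auction.
On general graphs, augmenting-path methods gave successively $O(1/\eps^{19})$~\cite{FMU22}, $O(1/\eps^{6})$~\cite{MMSS25}, and $O(1/\eps^{4})$~\cite{IKY25} passes.

Assadi~\cite[Open Question~2]{Ass25} asked whether the bipartite bound holds in general graphs.
Terao~\cite{Ter26} and Chen~\cite{Che26} recently showed that it does.
We give a much simpler proof of their result, in the form stated by Terao.

\begin{theorem} \label{thm:main}
For every $\eps > 0$, a $(1-\eps)$-approximate maximum matching of a general graph can be computed by a deterministic algorithm with $O(1/\eps^2)$ passes and $O(n/\eps^2)$ words of space.\footnote{A word has $O(\log(n/\eps))$ bits.}
\end{theorem}

Terao's algorithm approximately solves a constrained convex program before each pass.
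Its analysis needs a stability bound for the minimizer, and an outer binary search with varying accuracy locates the optimum.
Chen's algorithm runs a phased first-order method on an entropy-regularized objective, and preserves the odd-set constraints through a partition based on Gomory--Hu trees.
Both call a streaming algorithm for weighted matching as a subroutine.

Our \emph{decaying price approach} needs none of these ingredients.
\textbf{During a pass, we store each new edge whose endpoints have small total price, and raise both prices by one.
After the pass, we choose a matching among the stored edges, and each positive price outside that matching drops by one.}
The analysis bounds a single quantity from above and from below: the number of stored edges plus the total size of the chosen matchings.
The Tutte--Berge formula, which Terao also uses, is the only outside result in the proof.

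\subsection{Additional Related Work}

The closest work is Terao's~\cite{Ter26}, and we take several ideas from it.
It combines a growing stored subgraph with vertex prices and a quadratic potential, and it treats small and large Tutte--Berge components separately.
Our matchings maximize a rescaled form of its budget function, and our inequality~\eqref{eq:value} is the zero-residual case of its Claim~8, which we prove again.
Chen~\cite{Che26} likewise solves a matching problem accurately on a sparse subgraph and crudely on the other edges.
What is new here is the explicit unit update rule and the counting argument that it permits.

Other ingredients also have precedents.
Prices that move in small fixed steps appear in the auction of~\cite{ALT21}.
Our test for storing an edge resembles Bernstein's test for underfull edges~\cite{Ber20}, with prices in place of degrees.
Our potential is the quadratic Lyapunov function familiar from max-weight scheduling of queues~\cite{TE92}.
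It is well known that a fractional matching with small edge values nearly satisfies the odd-set constraints (see, e.g.,~\cite{ABD22}), and Lemma~\ref{lemma:upper} uses a variant of this fact.

If the number of passes may depend on $n$, then $O(\log(n)/\eps)$ passes suffice~\cite{AG18,Ass25}.
In the other direction, $\Omega(\log(1/\eps))$ passes are necessary for constant $\eps$~\cite{LNNS26}.

\section{Preliminaries} \label{sec:preliminaries}

\paragraph{Notation.}
The graph $G$ is simple, and an edge set $H \subseteq E$ is also viewed as the graph $(V,H)$.
Its matching number is $\mu(H)$, and $V(M)$ is the set of endpoints of a matching $M$.
For $p \in \mathbb{Z}^V$ and $S \subseteq V$, put $p(S) := \sum_{v \in S} p_v$.
In particular, $p(e) = p_u + p_v$ for an edge $e = \{u,v\}$.
In a multigraph, edges and degrees are counted with multiplicity.

\paragraph{Tutte--Berge Formula.}
We need the formula in the following form.

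\begin{theorem}[{see~\cite[Theorem~24.1]{Sch03}}] \label{thm:tutte_berge}
Every graph $H$ has a vertex set $U$ with $\mu(H) = |U| + \sum_S \lfloor |S|/2 \rfloor$, where the sum is over the vertex sets $S$ of the components of $H - U$.
\end{theorem}

\section{Decaying Price Approach} \label{sec:algorithm}

This section describes the algorithm and proves Theorem~\ref{thm:main}.
We may assume $\eps < 1$.

\subparagraph*{Parameters.}
Let $k := \lceil 3/\eps \rceil$ and $T := k^2$.

\subparagraph*{Prices.}
Every vertex $v$ holds a nonnegative integer $p_v$, its \emph{price}.
The \emph{value} of a matching $M$ at prices $p$ is
\begin{equation*}
    k|M| + p(V \setminus V(M)).
\end{equation*}

\subsection{The Algorithm} \label{sec:procedure}

Algorithm~\ref{alg:main} is the entire algorithm.
It never deletes an edge from the stored subgraph $H$, and it satisfies the following guarantee.

\begin{algorithm}[ht]
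\caption{Matching with decaying prices} \label{alg:main}
\begin{algorithmic}[1]
    \State $H \gets \emptyset$, and $p_v \gets 0$ for all $v \in V$.
    \For{$t = 1, \ldots, T$}
        \For{each edge $e = \{u,v\}$ of the stream} \Comment{one pass}
            \If{$e \notin H$ and $p_u + p_v < k$} \label{line:test}
                \State Add $e$ to $H$, and raise $p_u$ and $p_v$ by one. \label{line:raise}
            \EndIf
        \EndFor
        \State Let $M_t \subseteq H$ be a matching of maximum value at prices $p$. \label{line:match}
        \State Lower $p_v$ by one for every $v \notin V(M_t)$ with $p_v > 0$. \label{line:lower}
    \EndFor
    \State \Return a maximum matching of $H$. \label{line:return}
\end{algorithmic}
\end{algorithm}

\begin{proposition} \label{prop:main}
When Algorithm~\ref{alg:main} ends, $\mu(H) \ge \bigl(\frac{k}{k+1}\bigr)^3 \mu(G)$ and $|H| \le (k+1)^2 \mu(G)$.
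\end{proposition}

For the analysis, let $F$ be the multigraph formed by one copy of the final $H$ and one copy of each of $M_1, \ldots, M_T$.
Thus
\begin{equation*}
    |F| = |H| + \sum_{t=1}^{T} |M_t|,
\end{equation*}
and every edge of $F$ is a copy of an edge of $H$.
Lemma~\ref{lemma:upper} bounds $|F|$ from above, and Lemma~\ref{lemma:lower} bounds it from below.

\begin{lemma} \label{lemma:upper}
$|F| \le (k+1)^2 \mu(H)$.
\end{lemma}

\begin{proof}
Fix a vertex $v$, and suppose that $m$ of the matchings $M_t$ cover it.
Its price is raised $\deg_H(v)$ times and lowered at most $T - m$ times.
By the test in line~\ref{line:test}, the price never exceeds $k$.
So $\deg_H(v) \le T - m + k$, that is,
\begin{equation} \label{eq:degree}
    \deg_F(v) \le T + k = k(k+1).
\end{equation}

Take $U$ from Theorem~\ref{thm:tutte_berge} applied to $H$.
By~\eqref{eq:degree}, at most $(k+1)^2 |U|$ edges of $F$ meet $U$.
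Each remaining edge lies inside a component of $H - U$.
It therefore suffices to show that a set $S$ of $s$ vertices contains at most $(k+1)^2 \lfloor s/2 \rfloor$ edges of $F$.
\begin{itemize}
    \item If $s \le k$, then $S$ contains at most $\lfloor s/2 \rfloor$ edges of each $M_t$, and at most $s(s-1)/2 \le k \lfloor s/2 \rfloor$ edges of the simple graph $H$.
    The total is at most $(T+k) \lfloor s/2 \rfloor \le (k+1)^2 \lfloor s/2 \rfloor$.
    \item If $s \ge k+1$, then $ks \le (k+1)(s-1)$.
    By~\eqref{eq:degree}, the number of edges inside $S$ is at most $k(k+1)s/2 \le (k+1)^2 (s-1)/2 \le (k+1)^2 \lfloor s/2 \rfloor$. \qedhere
\end{itemize}
\end{proof}

\begin{lemma} \label{lemma:lower}
$(k+1) |F| \ge k^3 \mu(G)$.
\end{lemma}

\begin{proof}
Let $N$ be a maximum matching of $G$, and consider $H$ and $p$ just after the $t$-th pass.
Every $e \in N \setminus H$ was rejected in this pass, and prices do not fall during a pass, so $p(e) \ge k$.
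These edges are pairwise disjoint and avoid $V(N \cap H)$.
Hence the matching $N \cap H$ has value at least $k|N \cap H| + k|N \setminus H| = k\mu(G)$.
By the choice of $M_t$,
\begin{equation} \label{eq:value}
    k|M_t| + p(V \setminus V(M_t)) \ \ge\ k \mu(G).
\end{equation}

Now follow the potential
\begin{equation*}
    \Phi := \sum_{v \in V} (1 + 2 + \cdots + p_v),
\end{equation*}
which starts at zero and is never negative.
Storing an edge $\{u,v\}$ increases $\Phi$ by $(p_u + 1) + (p_v + 1) \le k+1$.
In iteration $t$, line~\ref{line:lower} decreases $\Phi$ by exactly $p(V \setminus V(M_t))$, which is at least $k\mu(G) - k|M_t|$ by~\eqref{eq:value}.
The total decrease cannot exceed the total increase, so
\begin{equation*}
    (k+1)|H| \ \ge\ Tk\mu(G) - k \sum_{t=1}^{T} |M_t|.
\end{equation*}
Moving the sum to the left gives $(k+1)|F| \ge Tk\mu(G) = k^3 \mu(G)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
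The two lemmas give $k^3 \mu(G) \le (k+1)|F| \le (k+1)^3 \mu(H)$.
Lemma~\ref{lemma:upper} also gives $|H| \le |F| \le (k+1)^2 \mu(G)$.
\end{proof}

\subsection{Proof of the Main Theorem} \label{sec:whole}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check the three guarantees for Algorithm~\ref{alg:main}, which is deterministic.

\subparagraph*{Approximation.}
By Proposition~\ref{prop:main}, the ratio is at least $(1 - \frac{1}{k+1})^3 \ge 1 - \frac{3}{k+1} \ge 1 - \eps$.

\subparagraph*{Passes.}
There are $T = \lceil 3/\eps \rceil^2$ passes.

\subparagraph*{Space.}
The algorithm holds $n$ prices in $\{0, \ldots, k\}$, the current matching $M_t$, and the subgraph $H$.
Since $H$ only grows, Proposition~\ref{prop:main} bounds its size by $O(n/\eps^2)$ at all times.
Lines~\ref{line:match} and~\ref{line:return} do not read the stream.
They can be carried out by trying all subsets of $H$, with $O(n + |H|)$ words.
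\end{proof}

\section{Further Results} \label{sec:further}

The proof of Theorem~\ref{thm:main} is complete, and does not depend on this section.

\paragraph{Running time and space.}
The value of $M$ equals $p(V) + \sum_{e \in M} (k - p(e))$, so line~\ref{line:match} asks for a maximum weight matching of $H$ with weights $k - p(e)$.
Edmonds' algorithm finds one in polynomial time and linear space (see~\cite{Gab18}), and it also handles line~\ref{line:return}.
Algorithm~\ref{alg:main} then runs in time polynomial in $n$ and $1/\eps$.
Only endpoints of stored edges can have a positive price, so by Proposition~\ref{prop:main} even $O(\mu(G)/\eps^2)$ words suffice, as in~\cite{Che26}.

\paragraph{Weighted matching.}
For weighted general graphs, a bound of $O(\log(1/\eps)/\eps^2)$ passes was announced by Terao~\cite{Ter26} and proved by Chen~\cite{Che26}.
We remove the logarithm.
To our knowledge this is new, and for polynomially bounded weights it settles the weighted case of Assadi's question.

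\begin{theorem} \label{thm:weighted}
For edge weights $w \colon E \to \{1, \ldots, W\}$, a $(1-\eps)$-approximate maximum weight matching can be computed deterministically with $O(1/\eps^2)$ passes and $O(n/\eps^2 + n \log(W)/\eps)$ words of $O(\log(nW/\eps))$ bits.
\end{theorem}

In place of Theorem~\ref{thm:tutte_berge}, we use Edmonds' matching polytope theorem~\cite[Chapter~25]{Sch03}.
It states that $x \in \mathbb{R}_{\ge 0}^H$ is a convex combination of matchings of $H$ if $x$ sums to at most $1$ at each vertex and to at most $\lfloor |S|/2 \rfloor$ inside each vertex set $S$.
The idea of ignoring all but the latest edges at a vertex comes from Ghaffari and Wajc~\cite{GW19}, who applied it to the algorithm of Paz and Schwartzman~\cite{PS18}.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Let $k := \lceil 6/\eps \rceil$ and $T := k^2$, and let $\OPT$ be the maximum weight of a matching in $G$.
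Each vertex $v$ now keeps a stack of edges, initially empty, and $p_v$ is the total weight on that stack.
Algorithm~\ref{alg:main} changes as follows.
\begin{itemize}
    \item An edge $e \notin H$ is stored if $p(e) < k\,w(e)$, and is then pushed on the stacks of both endpoints.
    \item The matching $M_t \subseteq H$ maximizes $k\,w(M) + p(V \setminus V(M))$.
    \item Every $v \notin V(M_t)$ with a nonempty stack pops its top entry. The edge stays in $H$.
    \item The output is a maximum weight matching of $H$.
\end{itemize}
The \emph{level} of a stack entry is its weight plus the weight of all entries below it.
Let $\Phi$ be the sum of the levels of all entries currently on the stacks.

\subparagraph*{Lower bound.}
Storing $e$ increases $\Phi$ by $p(e) + 2w(e) \le (k+2)\,w(e)$, and a pop at $v$ decreases it by $p_v$.
After a pass, every edge $e \notin H$ has $p(e) \ge k\,w(e)$.
Taking $N$ to be a maximum weight matching in the proof of~\eqref{eq:value} gives $k\,w(M_t) + p(V \setminus V(M_t)) \ge k \cdot \OPT$.
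At the end, therefore,
\begin{equation} \label{eq:weighted}
    (k+2)\,w(H) \ \ge\ \Phi + k^3 \cdot \OPT - k \sum_{t=1}^{T} w(M_t).
\end{equation}
Call an entry \emph{buried} if, at the end, at least $k+2$ entries lie above it.
Let $B \subseteq H$ be the set of edges that have a buried entry.
In a stack with buried entries, each of the top $k+2$ entries has level at least the total buried weight of that stack.
Hence $\Phi \ge (k+2)\,w(B)$.
Let $F$ be the multigraph formed by $H \setminus B$ and $M_1, \ldots, M_T$.
Then~\eqref{eq:weighted} gives $(k+2)\,w(F) \ge k^3 \cdot \OPT$.

\subparagraph*{Upper bound.}
Each edge of $H \setminus B$ at $v$ either was popped by $v$ or ends among the top $k+2$ entries of its stack.
Since $v$ pops only when $M_t$ misses it, $\deg_F(v) \le D := T + k + 2$.
As in Lemma~\ref{lemma:upper}, a set of $s$ vertices contains at most $(T+k)\lfloor s/2 \rfloor$ edges of $F$ if $s \le k$, and at most $Ds/2 \le (1 + 1/k) D \lfloor s/2 \rfloor$ otherwise.
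Because $(1+1/k)D \le (k+2)^2$, the edge multiplicities of $F$ divided by $(k+2)^2$ satisfy Edmonds' conditions.
So $H$ contains a matching of weight at least
\begin{equation*}
    \frac{w(F)}{(k+2)^2} \ \ge\ \Bigl(\frac{k}{k+2}\Bigr)^3 \OPT \ \ge\ (1-\eps)\,\OPT .
\end{equation*}

\subparagraph*{Space.}
When $e$ is pushed at $v$, we have $p_v < k\,w(e)$.
The new level $p_v + w(e)$ thus exceeds $(1+1/k)\,p_v$ and lies between $1$ and $(k+1)W$.
So a stack never holds more than $O(k \log(kW))$ entries.
Each vertex pops at most $T$ times, which gives $\deg_H(v) \le T + O(k \log(kW)) = O(1/\eps^2 + \log(W)/\eps)$.
The matchings are computed in $O(n + |H|)$ words as before.
\end{proof}

\end{document}
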